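\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rot}{\mathsf{R}}
\newcommand{\ab}{\overline{a}}

\begin{document}

\begin{center}
{\Large\bf Strong field lensing by a weakly perturbed\\ Damour-Solodukhin wormhole}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An isolated Damour-Solodukhin wormhole reproduces Schwarzschild lensing up to corrections of order $\lambda^2$, where $\lambda$ is its deviation parameter. We prove that a weak non-spherical environment can destroy this agreement however small $\lambda$ is. Under a condition on one Melnikov integral, a perturbation of strength $\eps$ sends light back out of the throat over a solid angle of order $\eps$ and makes the edge of the shadow fractal. All constants are independent of $\lambda$. For a quadrupolar tide, and for power-law plasmas with a quadrupolar profile, the edge has Hausdorff dimension above $1.1$ for every observer and all sufficiently small $\lambda,\eps>0$. The edge of a black hole shadow in the same environment remains a regular curve. The returning light is delayed by multiples of $16M\ln(1/\lambda)$. Its detection would bound $\lambda$ from below, and its absence would give an exponentially small upper bound.
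\end{abstract}

\section{Introduction}

The wormhole of Damour and Solodukhin (DS) \cite{DS} is obtained from the Schwarzschild metric by adding a small constant $\lambda^2$ to $-g_{tt}$. The horizon is thereby traded for a throat that leads to a second exterior. A signal needs a time of order $M\ln(1/\lambda)$ to reach the throat, a delay familiar from gravitational wave echoes \cite{echo}.

Nandi, Izmailov, Zhdanov and Bhattacharya \cite{Nandi} asked how small $\lambda$ must be for the strong field lensing of this wormhole to pass for that of a black hole. With Bozza's expansion \cite{Bozza} they found agreement to four decimal places at $\lambda=10^{-3}$. They read this value as an upper bound and left open how to bound $\lambda$ from below. Later work refined the lensing coefficients and extended them to all $\lambda$ \cite{Ovgun,Tsuk}. Alencar et al.\ \cite{Alencar} showed that the size of the SgrA* shadow does not constrain $\lambda<1/\sqrt2$ when the mass is taken from stellar orbits. These studies trace light in the isolated wormhole, for which Schwarzschild lensing is recovered as $\lambda\to0$.

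Light is known to return through the throats of other wormholes. If the two sides differ, the higher potential barrier reflects it and a second photon ring appears \cite{asym}. The width of this ring vanishes in the symmetric limit \cite{RO}. These spacetimes are spherical, so their rays are integrable. The work closest to ours is that of Solodukhin and Tagiev \cite{ST}, who found numerically that non-separable deformations of Kerr-like wormholes produce chaotic rays and structure inside the shadow. Fractal shadows are also known for black hole binaries and for the Hartle-Thorne metric \cite{fractal}.

Our aim is to prove that the black hole limit of DS lensing fails in the presence of an arbitrarily weak perturbation, and to measure the failure. The new element is that the estimates hold uniformly as both $\lambda$ and the perturbation tend to zero. We obtain the area of the returning light, a lower bound on the dimension of the shadow edge, and exponentially many images whose delays measure $\ln\lambda$. The tools are Melnikov's integral \cite{Mel} and the separatrix map \cite{sep}, which are classical. The versions needed here are derived below, because the time spent in the throat diverges as $\lambda\to0$.

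Sec.~2 sets up the method. Sec.~3 proves the main theorem and applies it to a tide and to a plasma. Sec.~4 gives the scales for SgrA*, and Sec.~5 is a summary. We use geometric optics and put $G=c=M=1$ except where $M$ is displayed.

\section{Melnikov's method in outline}

\subsection{Light rays}

With time normalized at infinity, the DS metric is \cite{Tsuk}
\begin{equation}
ds^2=-A\,dt^2+\frac{dr^2}{1-r_{\rm th}/r}+r^2d\Omega^2,\qquad A=1-\frac2r,\qquad r_{\rm th}=2(1+\lambda^2).
\end{equation}
The mass parameter of \cite{Nandi} is $M(1+\lambda^2)$. We fix $\lambda_*<1/\sqrt2$ and take $0<\lambda\le\lambda_*$. Constants written as $C$ or $O(\cdot)$ never depend on $\lambda$ or on the perturbation strength $\eps$.

Put
\begin{equation}
r=2+\lambda^2(1+\cosh v),\qquad x=(2+\lambda^2)v+\lambda^2\sinh v,\qquad \rho=r/\sqrt A .
\end{equation}
Then $dx=r\,dv$, the throat is at $x=0$, and the optical metric is $dx^2+\rho^2d\Omega^2$. The function $\rho$ has two equal minima $b_c=3\sqrt3$, at the photon spheres $r=3$, $x=\pm x_c$. There $2\lambda^2\cosh^2(v_c/2)=1$ and $\lambda^2\sinh v_c=\sqrt{1-2\lambda^2}$. Hence
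\begin{equation}\label{tau}
\tau\equiv2x_c=8\ln\frac1\lambda+O(1),\qquad
\int_{-x_c}^{x_c}A\,dx=2\lambda^2(v_c+\sinh v_c)\le4 .
\end{equation}
The region between the photon spheres becomes arbitrarily long as $\lambda\to0$, but the integral of $A$ over it stays bounded. This is the source of all uniformity in $\lambda$. Every $x$-derivative of $r$ is $O(A)$, since $\lambda^2\cosh v\le r-2$.

For the isolated wormhole, a ray with impact parameter $b>b_c$ and turning point $r_0>3$ is deflected by $\alpha_\lambda$, where
\[
\alpha_\lambda+\pi=2\int_{r_0}^\infty\sqrt{\frac{r-2}{r-r_{\rm th}}}\;\frac{b\,dr}{r^2\sqrt{1-b^2/\rho^2}} .
\]
Only the first factor depends on $\lambda$. Bounding it on $r\ge3$ gives
\begin{equation}\label{iso}
1\le\frac{\alpha_\lambda+\pi}{\alpha_0+\pi}\le\ab,\qquad \ab=\frac1{\sqrt{1-2\lambda^2}},
\end{equation}
where $\ab$ is Bozza's coefficient. Rays with $b<b_c$ cross the throat and never return. This is the agreement found in \cite{Nandi}.

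We now add a static environment. Rays of unit frequency lie on the level $H=\frac12$ of
\begin{equation}
H=\frac12\Big(p^2+\frac{L^2}{\rho^2}\Big)+\eps h,\qquad F\equiv\rho^2h,
\end{equation}
and $t$ is the Hamiltonian time. Here $p$ is conjugate to $x$ and $L$ is the total angular momentum. The other angular variables form a frame $Q=(q,e,n)\in SO(3)$, with $q$ the position on the unit sphere, $e$ the direction of the angular motion and $n=q\times e$ the normal to the orbital plane. Motion by an angle $\phi$ in that plane is $Q\mapsto Q\Rot(\phi)$. We write $\partial_\phi$ for the corresponding derivative, so that $\dot L=-\eps\,\partial_\phi h$.

A static metric perturbation gives an $h$ that is quadratic in the momenta. A cold plasma gives $\eps h=A\omega_p^2/2\omega^2$. We call $h$ \emph{admissible} if it is smooth, even in the momenta, and bounded together with each of its derivatives by a $\lambda$-independent constant times $A$. This is required for bounded momenta and $r\le r_S$, where $r_S>3$ is fixed. A smooth dependence of $h$ on $\eps$ is allowed.

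\subsection{Near a photon sphere}

Near either photon sphere, take $x$ and $p$ positive outward and define
\[
\Pi=\rho p,\qquad Z=(r-3)\sqrt{\frac{r+6}{r-2}},\qquad \xi_0=\Pi+Z,\qquad\eta_0=\Pi-Z .
\]
Since $Z^2=\rho^2-27$, the condition $H=\frac12$ reads
\begin{equation}\label{w0}
\xi_0\eta_0=27-L^2-2\eps F\equiv w_0 .
\end{equation}
It determines $L$, so $(\xi_0,\eta_0,Q)$ are coordinates. At $\eps=0$ the equations of motion are
\[
\dot\xi_0=\mu\xi_0,\qquad\dot\eta_0=-\mu\eta_0,\qquad\dot\phi=L/\rho^2,\qquad \mu=\rho^{-1}\,dZ/dx .
\]
On the photon sphere, $\mu=1/(\ab b_c)$ and $\dot\phi=1/b_c$.

We use the persistence theorem \cite{Fen}. Suppose that the normal contraction and expansion rates of a compact invariant manifold exceed $k$ times its tangential rates. Then the manifold and its local stable and unstable manifolds survive small perturbations, are of class $C^k$, and depend $C^k$ on parameters. On $\xi_0=\eta_0=0$ the flow is an isometry of $SO(3)$, so any finite $k$ is allowed. In our coordinates the vector fields are bounded in every $C^k$ norm and $\mu$ is bounded below, so the constants are uniform in $\lambda$.

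Thus the stable and unstable manifolds are the zero sets of functions
\[
\xi=\xi_0-\eps g^s(\eta_0,Q,\eps),\qquad \eta=\eta_0-\eps g^u(\xi_0,Q,\eps),
\]
which inherit any symmetry of $h$. Their invariance gives
\begin{equation}\label{box}
\dot\xi=(\mu+\eps\mu_1)\xi,\qquad\dot\eta=-(\mu+\eps\mu_2)\eta,\qquad \dot w=\eps(\mu_1-\mu_2)w,\qquad w\equiv\xi\eta,
\end{equation}
where $\mu_1,\mu_2$ have bounded derivatives. We work in the \emph{box} $|\xi|,|\eta|\le\delta$, with $\delta$ small and fixed. Rays enter it from outside at $\eta=-\delta$ and from inside at $\eta=\delta$. They leave outward at $\xi=\delta$ and inward at $\xi=-\delta$. Each face has coordinates $(w,Q)$.

\begin{lemma}\label{L1}
Let a ray enter the box with small $w\neq0$, and put $S=\ln(1/|w|)$. It is transmitted across the photon sphere if $w>0$ and reflected if $w<0$. It leaves with
\begin{equation}\label{p1}
\ln|w'|=\ln|w|+O(\eps S).
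\end{equation}
If $\eps S\le1$, the passage lasts $\ab b_cS+O(1)$ and
\begin{equation}\label{p2}
Q'=Q\,\Rot(\ab S+\theta_0)+O\big((\eps+|w|)S\big),
\end{equation}
where $\theta_0$ depends only on $\lambda$ and the two faces. In that case (\ref{p1}) and (\ref{p2}) also hold for first derivatives with respect to $(\ln|w|,Q)$.
\end{lemma}

\begin{proof}
By (\ref{box}), $\xi$ and $\eta$ keep their signs, $|\xi|$ grows exponentially and $|\eta|$ decays exponentially. This determines the exit face and gives (\ref{p1}).

Use $\sigma=\ln|\xi|$ as the independent variable. Its range has length $S+O(1)$, and $\int(|\xi|+|\eta|)\,d\sigma=O(1)$. The duration follows from $dt/d\sigma=\ab b_c+O(|\xi|+|\eta|+\eps)$.

Let $\nu(\xi,\eta)=L/(\rho^2\mu)$ at $\eps=0$, so that $\nu(0,0)=\ab$. The variable $y=(\ln|w|,\,Q\Rot(-\ab\sigma))$ obeys $dy/d\sigma=f_0+\eps f_1$, where $f_0$ is a rotation at the rate $\nu-\ab$. At fixed $\sigma$, differentiation in $\ln|w|$ is the operator $\eta\,\partial_\eta$. Therefore $f_0$ and its first two $y$-derivatives are $O(|\xi|+|\eta|)$, while $f_1$ and its $y$-derivatives are $O(1)$. Apply Gronwall's inequality to this equation and to its variational equation. The exit point and its first derivatives then differ from their values at $\eps=0$ by $O(\eps S)$.

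At $\eps=0$, $w$ is constant and $Q$ turns by $\int\nu(\xi,w/\xi)\,d\sigma$. Write
\[
\nu=\ab+\xi\nu_1(\xi)+\eta\nu_2(\eta)+\xi\eta\,\nu_3(\xi,\eta).
\]
The first term contributes $\ab(S+2\ln\delta)$, the next two a constant plus $O(w)$, and the last $O(wS)$. The same error bounds hold after differentiation in $\ln|w|$.
\end{proof}

\subsection{Across the throat}

At $\eps=0$, the rays with $L=b_c$ between the photon spheres spiral from one sphere to the other. Label such a ray by its frame $Q$ at the throat. Its \emph{splitting function} is the Melnikov integral
\begin{equation}\label{D}
D_\pm(Q)=-2\int_{-\infty}^{\infty}\mathcal G\,dt,\qquad \mathcal G=\dot x\,\partial_xF+\dot p\,\partial_pF ,
\end{equation}
taken along the unperturbed ray. The upper sign refers to rays moving away from the observer's side and the lower sign to rays moving back. Only the values of $F$ for $L=b_c$ on the unperturbed level $H=\frac12$ matter. On the inner faces of the boxes we multiply $Q$ by fixed rotations $\Rot$, so that it agrees with this label on the critical rays. This changes only $\theta_0$.

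\begin{lemma}\label{L2}
A ray that leaves a box inward with small $|w|$ does not turn, and enters the other box after a time $\tau+O(1)$. It arrives with
\[
w'=w+\eps\, g(w,Q,\eps),\qquad Q'=Q+O(\eps+|w|),\qquad g(0,Q,0)=D_\pm(Q).
\]
The derivatives of $g$ and $Q'$ in $(w,Q,\eps)$, up to any fixed order, are bounded uniformly in $\lambda$.
\end{lemma}

\begin{proof}
Between the boxes $\rho$ exceeds $b_c$ by a fixed amount. So $|p|$ is bounded below as long as $L$ stays near $b_c$. Use $x$ as the independent variable and eliminate $p$ through $H=\frac12$. Since $\rho^{-2}=A/r^2$ and $h$ is admissible, $d(L,Q)/dx$ equals $A(x)$ times a function with bounded derivatives in $(L,Q,\eps)$. Moreover $dL/dx=O(\eps A)$ and $|dt/dx|=1+O(A)$. By (\ref{tau}), $L$ changes by $O(\eps)$, the ray does not turn, and the time is $\tau+O(1)$. Gronwall's inequality and (\ref{tau}) bound the derivatives of the map. At $\eps=0$ the map preserves $w$, which gives the form of $w'$.

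It remains to identify $g(0,Q,0)$. The right side of (\ref{w0}) defines $w_0$ everywhere. We have $-2L\dot L=2\eps\dot\phi\,\partial_\phi F+O(\eps^2)$ and $\dot F=\mathcal G+\dot\phi\,\partial_\phi F+O(\eps)$. Hence
\[
\dot w_0=-2\eps\mathcal G+O(\eps^2).
\]
In a box, $w=w_0+\eps W+O(\eps^2)$, where $W=-(g^s\eta_0+g^u\xi_0)$ vanishes on the photon sphere. The first-order part of $\dot w=\eps(\mu_1-\mu_2)w$ then gives $\dot W=2\mathcal G$ along the critical rays. Thus $W=2\int_{-\infty}^{t_1}\mathcal G\,dt$ on the exit face, and $W=-2\int_{t_2}^{\infty}\mathcal G\,dt$ on the next entrance face. The change of $w_0$ between these faces is $-2\eps\int_{t_1}^{t_2}\mathcal G\,dt$. The three contributions to $w'-w$ add up to $\eps D_\pm$.
\end{proof}

Put $u=w/\eps$. A passage through one box followed by a crossing of the throat is, by the two lemmas,
\begin{equation}\label{map}
Q'=Q\,\Rot\big(\theta-\ab\ln|u|\big),\qquad u'=u+D_\pm(Q'),\qquad \theta=\theta_0+\ab\ln\frac1\eps .
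\end{equation}
The error is $O(\eps\ln(1/\eps))$ in the $C^1$ norm in $(\ln|u|,Q)$, on any fixed bounded range of $\ln|u|$. If $u'<0$, the ray is sent back across the throat. If $u'>0$, it escapes on the side it has reached. The strength $\eps$ survives only in the phase $\theta$, so the structure generated by (\ref{map}) does not simplify as $\eps\to0$.

\section{Application to DS wormhole}

\subsection{The shadow and the returning images}

The observer is at rest at a radius $r_O$ with $3<r_O<r_S$. Sources lie on the sphere $r=r_S$ on the observer's side only, and rays are traced backward. A direction on the sky is \emph{bright} if its ray reaches the source sphere, and \emph{returning} if it does so after crossing the throat. The \emph{edge of the shadow} is the boundary of the bright set. A position angle $\psi$ on the sky fixes the initial normal $n(\psi)$.

\medskip\noindent\textbf{Splitting condition.} There are $c_0>0$ and a compact set $K\subset S^2$ with the following properties.
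\begin{itemize}
\item If $n(Q)\in K$, each of the two functions $\phi\mapsto D_\pm(Q\Rot(\phi))$ has a zero at which $|\partial_\phi D_\pm|\ge c_0$.
\item Either $K=S^2$, or $h$ is symmetric about the $z$-axis and $K$ is a band $n_1\le n_z\le n_2$.
\item The normal $n(\psi)$ lies in the interior of $K$ for all $\psi$ in some closed interval $\Psi$ of positive length.
\end{itemize}

\begin{theorem}\label{T}
Let $h$ be admissible and satisfy the splitting condition. There are positive constants $\eps_0,d,C$ such that the following hold for $0<\eps<\eps_0$. The constants depend on $\lambda_*,c_0,K,\Psi,r_O,r_S$ and the bounds on $h$, but not on $\lambda$ or $\eps$.
\begin{itemize}
\item[(a)] The returning directions fill a solid angle between $\eps/C$ and $C\eps$.
\item[(b)] The edge of the shadow has Hausdorff dimension at least $1+d$.
\item[(c)] Every returning ray has travel time $T\ge2\tau-C$. For each $\psi\in\Psi$ and each even $k\ge2$, the radial line at angle $\psi$ contains $2^k$ disjoint intervals of returning directions with exactly $k$ crossings and
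\begin{equation}\label{Tk}
\big|\,T-k\tau-(k+1)\,\ab b_c\ln(1/\eps)\,\big|\le Ck .
\end{equation}
If the plane normal to $n(\psi)$ is a mirror plane of $h$, every point of the source sphere in that plane has an image in each of these intervals.
\end{itemize}
For the Schwarzschild black hole with any admissible $h$ and small $\eps$, the edge is a closed $C^1$ curve and no direction inside it is bright.
\end{theorem}

\begin{proof}
\emph{The sky.} Rays close to the critical circle reach the face $\eta=-\delta$ of the near box in bounded time, smoothly in $\eps$. At $\eps=0$ they have $w=27-\rho_O^2\sin^2\chi$, where $\chi$ is the angle from the inward direction. So $(w,\psi)$ are regular coordinates on this part of the sky, and $w=0$ is a closed $C^1$ curve.

Rays with small $w<0$ are reflected and reach the sources. By continuity, the directions further out are bright too. Now fix a small $w_1>0$ and consider an ingoing ray with $27-L^2\ge w_1$. It has $|p|$ bounded below, and its $L$ changes by $O(\eps)\int A\,dx=O(\eps)$, so it never turns.

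For the black hole there is only one box, and $\int A\,dx$ converges down to the horizon. The first part of the proof of Lemma~\ref{L2} shows that rays with small $w>0$ fall in. Rays with $w=0$ stay in the box. This proves the last assertion of the theorem.

For the wormhole, take $C_1$ large and $C_1\eps\le w\le 2w_1$. By Lemmas \ref{L1} and \ref{L2}, the ray reaches the far box with $w>0$ and escapes there. All returning directions therefore lie in $0<w<C_1\eps$, which is the upper bound in (a). A returning ray must be reflected by the far box, so it begins with two crossings at small $|w|$. Hence $T\ge2\tau-C$.

\emph{Strands.} Let $I=[\ln\beta-\Gamma,\ln\beta]$ with $\Gamma=6\pi$. A \emph{strand} is a $C^1$ curve $(u,Q(\ell))$, $\ell=\ln|u|\in I$, on an entrance face, with $|dQ/d\ell|\le\gamma$ and $n\in K$. We require $u>0$ on the outer face and $u<0$ on an inner face, so that its rays are sent into the throat. We claim that small $\beta,\gamma$ and constants $\Delta,\Lambda$ can be chosen with the following property, for $N=2$.

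\begin{quote}
($*$) Every strand contains $N$ intervals, at mutual distances at least $\Delta$, each of which is mapped monotonically onto $-\beta\le u'\le\beta$. On the two parts of each interval where $\ell'=\ln|u'|\in I$, we have $2\le|d\ell'/d\ell|\le\Lambda$ and $|dQ'/d\ell'|\le\gamma$.
\end{quote}

Put $Q_*=Q(\ln\beta)$ and $D_*(\ell)=D_\pm(Q_*\Rot(\theta-\ab\ell))$. Since $\ab\ge1$, the splitting condition gives zeros $\ell_1$ and $\ell_2=\ell_1+2\pi/\ab$ of $D_*$, at distance at least $1$ from the ends of $I$, with $|dD_*/d\ell|\ge c_0$. As $D_\pm$ is bounded in $C^2$, there is a fixed $\varrho<\min(1,\pi/2\ab)$ such that $|dD_*/d\ell|\ge c_0/2$ for $|\ell-\ell_i|\le\varrho$.

By (\ref{map}), $u'-D_*$ and its $\ell$-derivative are $O(\beta+\gamma)+o(1)$ along the strand, where $o(1)\to0$ as $\eps\to0$. Choose $\gamma$, and then $\beta$, so small that on both intervals $|du'/d\ell|\ge c_0/4$ and $u'$ covers $[-\beta,\beta]$. Where $\ell'\in I$, we then have
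\[
\frac{c_0}{4\beta}\le\Big|\frac{d\ell'}{d\ell}\Big|\le\frac{Ce^\Gamma}{\beta}\equiv\Lambda,\qquad
\Big|\frac{dQ'}{d\ell'}\Big|\le\frac{C\beta}{c_0}.
\]
Decrease $\beta$ if necessary, and finally choose $\eps_0$. This proves ($*$).

\emph{Iteration.} For $\psi\in\Psi$, the sky segment with $w>0$ and $\ln(w/\eps)\in I$ gives a strand, because $|dQ/d\ell|=O(\eps)$ on it. In ($*$), the parts with $u'<0$ are again strands, provided that $n$ stays in $K$. This is automatic if $K=S^2$. In the axisymmetric case, $L_z=Ln_z$ is conserved and $L=b_c+O(\eps)$ on every strand. So $n_z$ remains within $O(\eps)$ of its initial value for all time.

Iterating ($*$) gives $N^k$ nested intervals of level $k$ on the sky segment. In the variable $\ell$ they have lengths at most $2^{-k}\Gamma$ and mutual distances at least $\Delta\Lambda^{1-k}$. For even $k$, the parts with $u'>0$ at the $k$th step arrive at the near box, pass through it and reach the sources. These are $N^k$ returning intervals. Their rays make $k$ crossings and $k+1$ passages, each passage having $S=\ln(1/\eps)+O(1)$. This proves (\ref{Tk}).

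In a mirror plane the rays stay in the plane. By (\ref{p2}), the final azimuth changes by at least $(1-\gamma-o(1))\Gamma>2\pi$ across each returning interval, so every source point in the plane is hit. This completes (c).

For $k=2$, each returning interval has length at least $\Gamma\Lambda^{-2}$ in $\ell$, hence at least $\eps/C$ in $w$. Integration over $\Psi$ gives the lower bound in (a).

\emph{Dimension.} Let $E_\psi$ be the set of points that lie in an interval of every level. Their rays bounce forever and are not bright. Every interval of odd level contains bright directions, so $E_\psi$ lies in the edge.

Give each interval of level $k$ the mass $N^{-k}$. A set of diameter less than $\Delta\Lambda^{1-k}$ meets at most one of them. So every set $U$ has mass at most $C({\rm diam}\,U)^d$, where
\begin{equation}\label{dim}
d=\frac{\ln N}{\ln\Lambda}.
\end{equation}
It follows that $\dim_HE_\psi\ge d$. Marstrand's slicing theorem \cite[Cor.~7.10]{Fal} states that almost every vertical line meets a Borel set $E\subset\mathbb R^2$ in dimension at most $\max(0,\dim_HE-1)$. Since $\Psi$ has positive length, (b) follows.
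\end{proof}

Inserting (\ref{tau}) into part (c) gives bounds on $\lambda$ in both directions.

\begin{corollary}\label{cor}
Assume the hypotheses of Theorem~\ref{T}. If a returning ray has travel time $T$, then
\begin{equation}\label{low}
\lambda\ge C^{-1}e^{-T/16M}.
\end{equation}
If no returning ray has travel time less than $T$, then
\begin{equation}\label{up}
\lambda\le C\,\eps^{-9\sqrt3\,\ab/16}\,e^{-T/16M}.
\end{equation}
\end{corollary}

\subsection{A quadrupolar tide}

We now verify the splitting condition for small $\lambda$. If $F=f(x)Y(q)$ on the critical rays, (\ref{D}) becomes
\begin{equation}\label{Df}
D_\pm=-2\int Y(q)\,df .
\end{equation}
Let $\Phi$ be the angle swept from the throat. On a critical ray,
\begin{equation}\label{orb}
\Big(\frac{dr}{d\Phi}\Big)^2=\frac{r-r_{\rm th}}{r-2}\Big(\frac{r^4}{27}-r^2+2r\Big).
\end{equation}
As $\lambda\to0$, $r(\Phi)$ tends to the Schwarzschild ray that rises from $r=2$ at $\Phi=0$ to $r=3$ at $\Phi=\infty$. The approach to $r=3$ is exponential, uniformly in $\lambda$. In the examples below $f$ has uniformly bounded variation. The measures $df$ on the $\Phi$-line therefore converge weakly, and $D_\pm$ converges with all its derivatives.

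A distant mass on the $z$-axis perturbs the Schwarzschild metric, in the Regge-Wheeler gauge, as follows \cite{tide}:
\begin{equation}
g_{tt}\to g_{tt}(1+r^2A\mathcal E),\quad g_{rr}\to g_{rr}(1-r^2A\mathcal E),\quad
r^2d\Omega^2\to r^2\big[1-(r^2-2)\mathcal E\big]d\Omega^2 ,
\end{equation}
where $\mathcal E\propto P_2(q_z)$. We apply the same factors to the DS metric, with
\[
\mathcal E=\eps\,\zeta(x)Y(q),\qquad Y=\pm P_2(q_z).
\]
Here $\zeta$ is a fixed smooth step, equal to $1$ for $x\ge1$ and to a constant $\kappa\ge0$ for $x\le-1$. The amount of tide that penetrates the throat depends on the matter that supports the wormhole, so we leave $\kappa$ free. For $\kappa=0$ the tide acts on the observer's side only.

To first order,
\[
h=\zeta YA\big[r^2p^2+L^2(1-r^{-1}-r^{-2})\big],
\]
and the full $h$ is admissible. Using $p^2=1-L^2/\rho^2$ and $L^2=27$, we get
\begin{equation}
F=\zeta(x)f_T(r)Y(q),\qquad f_T=r^4+27(r-1),\qquad f_T(2)=43,\quad f_T(3)=135 .
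\end{equation}
At $\lambda=0$, Eq.~(\ref{orb}) gives $r_\Phi^2+rr_{\Phi\Phi}=r^4/9-2r^2+3r$. Direct differentiation then shows that
\[
\frac{d}{d\Phi}\Big[e^{2i\Phi}\big(r^4-18r^2+27r-18i\,r\,r_\Phi\big)\Big]=e^{2i\Phi}\frac{df_T}{d\Phi}.
\]
The bracket vanishes at $r=3$. At $r=2$ we have $r_\Phi=4/(3\sqrt3)$. Therefore
\begin{equation}
\int_0^\infty e^{2i\Phi}\,df_T=2+16\sqrt3\,i .
\end{equation}

Let $s=1-n_z^2$ and measure $\phi$ from the line of nodes. On the orbit, $Y=Y_0+Y_2\cos2\phi$ with $(Y_0,Y_2)=\pm(3s-2,\,-3s)/4$. In the limit $\lambda\to0$, the step $\zeta$ contributes to $df$ a jump $\mp43(1-\kappa)$ at the throat. Adding the two sides and this jump in (\ref{Df}) gives
\begin{equation}\label{Dtide}
\lim_{\lambda\to0}D_\pm=\pm2(1-\kappa)\big(135\,Y_0+45\,Y_2\cos2\phi\big)+32\sqrt3\,(1+\kappa)\,Y_2\sin2\phi .
\end{equation}
For $n_z^2\le\frac12$ we have $|Y_0/Y_2|\le\frac13$. Also $|1-\kappa|\le1+\kappa$. Both functions thus have the form
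\begin{equation}\label{form}
\mathcal A\,\big[m_\pm+\sin(2\phi+\theta_\pm)\big],\qquad \mathcal A>0,\qquad |m_\pm|\le\frac{45}{\sqrt{45^2+768}}<\frac67 .
\end{equation}
Their zeros are simple. The splitting condition holds with $K=\{n_z^2\le\frac12\}$ for all sufficiently small $\lambda$. It holds for every observer, since some plane through the observer contains the $z$-axis.

\subsection{A plasma}

In this example the metric is exactly that of DS. On both sides take
\begin{equation}
\frac{\omega_p^2}{\omega^2}=2\eps\,r^{-j}\,Y(q),\qquad Y=1+c_1q_x+c_2P_2(q_z)>0,
\end{equation}
with $j\ge0$, $j\ne2$ and $c_2\neq0$. Then $F=fY$ with $f=r^{2-j}$. The excluded case $j=2$ is of the separable type of \cite{PT}. By (\ref{Df}), a harmonic $\cos l(\phi-\phi_l)$ of $Y$ on the orbit contributes
\[
4\sin l(\phi-\phi_l)\int_0^\infty\sin(l\Phi)\,\frac{df}{d\Phi}\,d\Phi
\]
to $D_\pm$. At $\lambda=0$, $|df/d\Phi|$ is proportional to $r^{3/2-j}(3-r)\sqrt{r+6}$. Its logarithmic derivative in $r$ is at most $\frac34-1+\frac1{16}<0$ on $2\le r<3$. So $|df/d\Phi|$ decreases strictly to zero, and the sine transform is nonzero for every $l\ge1$.

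If $c_1=0$, the limit of $D_\pm$ has the form (\ref{form}) with $m_\pm=0$ on $n_z^2\le\frac12$.

If $c_1\ne0$, the plasma has no continuous symmetry. The first harmonic vanishes only for $n_x^2=1$ and the second only for $n_z^2=1$. On every orbital plane, $D_\pm$ is then a nonzero trigonometric polynomial of degree at most two with zero mean. It changes sign at least twice and has at most four zeros counted with multiplicity, so one zero is simple. By compactness, the splitting condition holds with $K=S^2$ for small $\lambda$. It persists under any sufficiently small admissible change of $h$.

\subsection{An explicit dimension}

\begin{proposition}
For the tide, with any $\kappa\ge0$, and for the plasma with $c_1=0$, every observer sees a shadow edge of Hausdorff dimension greater than $1.1$ for all sufficiently small $\lambda,\eps>0$.
\end{proposition}

\begin{proof}
By axial symmetry, the map acts on $(u,n_z,\vartheta)$, where $\vartheta=2\phi$. Along the strands $n_z=L_z/L$ is constant up to $O(\eps)$. Its $\ell$-derivative is also $O(\eps)$, because this is true of $L$, and of $L_z$ on the sky segment, and each step expands $\ell$.

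Measure $u$ in units of $\mathcal A$. Up to errors that tend to zero in $C^1$ as $\lambda,\eps\to0$, the map (\ref{map}) is
\[
\vartheta'=\vartheta-2\ell+\text{const},\qquad u'=u+m_\pm+\sin(\vartheta'+\theta_\pm),\qquad |m_\pm|<\tfrac67 .
\]
We verify ($*$) with $N=5$, $\beta=1/100$ and $\Gamma=10$, and with the slope condition $|d\vartheta/d\ell|\le1/20$.

On a strand, $1.95\le|d\vartheta'/d\ell|\le2.05$. So $\vartheta'$ sweeps at least $19.5>6\pi$, and its range contains five complete monotone arcs of the sine. On each arc, $u'$ takes values above $\frac17-\beta$ and below $-\frac17+\beta$.

Where $|u'|\le\beta$, the sine has modulus less than $\frac67+2\beta$, so the cosine has modulus greater than $0.48$. There $du'/d\ell$ has a fixed sign on each arc, and
\[
0.92<|du'/d\ell|<2.1 .
\]
Each arc therefore contains one interval mapped monotonically onto $[-\beta,\beta]$. These intervals avoid fixed neighbourhoods of the extrema of the sine, so they are uniformly separated. Where $\ell'\in I$,
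\[
92<\Big|\frac{d\ell'}{d\ell}\Big|<210\,e^{10},\qquad \Big|\frac{d\vartheta'}{d\ell'}\Big|<\frac{2.05}{92}<\frac1{20}.
\]
All these inequalities have a margin and survive the small errors. The dimension argument of Theorem~\ref{T} now applies, and (\ref{dim}) gives
\[
d=\frac{\ln5}{10+\ln210}>\frac{1.60}{15.4}>0.1 .\qedhere
\]
\end{proof}

\section{Numerical comparisons}

We take the SgrA* mass $M=4\times10^6M_\odot$ used in \cite{Nandi}, for which $16M\approx315$~s. Table~\ref{tab} compares the bound (\ref{iso}) for the isolated wormhole with the leading term of the round-trip time $2\tau$.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|}
\hline
$\lambda$ & $\ab-1$ & $16M\ln(1/\lambda)$\\
\hline
$10^{-3}$ & $10^{-6}$ & 36 min\\
$10^{-10}$ & $10^{-20}$ & 2.0 h\\
$10^{-40}$ & $10^{-80}$ & 8.1 h\\
$e^{-10^{15}}$ & $e^{-2\times10^{15}}$ & $10^{10}$ yr\\
\hline
\end{tabular}
\caption{\label{tab}Largest relative change of the total bending for the isolated wormhole, and the delay of the returning light in the perturbed one.}
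\end{table}

Values of $\lambda$ below $10^{-3}$, which the observables of \cite{Nandi} cannot separate, correspond to quite different delays. For the images with $k=2$, Eq.~(\ref{Tk}) adds about $9\sqrt3M\ln(1/\eps)$ to the delay, which is $1.8$~h if $\eps=10^{-9}$. For $T$ equal to one day, the exponential in (\ref{low}) and (\ref{up}) is about $10^{-119}$. The last row is the value that appears in the accretion argument of \cite{DS}. There the light would not yet have had time to return.

\section{Summary}

The agreement between DS and Schwarzschild lensing at small $\lambda$ relies on the two photon spheres being joined exactly by critical rays. A weak tide or an anisotropic plasma splits these rays. Light then returns from a solid angle of order $\eps$ inside the shadow, with at least $2^k$ image bands after $k$ crossings. The edge becomes fractal, with dimension above $1.1$ in the two axisymmetric examples. Decreasing $\lambda$ removes none of these features and only delays them. In such an environment the threshold for mimicking a black hole during a time $T$ is therefore of order $e^{-T/16M}$, up to a power of $\eps$, in place of $10^{-3}$. Eq.~(\ref{low}) shows how lensing can supply the lower bound asked for in \cite{Nandi}.

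These conclusions have limits. Eq.~(\ref{low}) needs a detection, and (\ref{up}) needs enough sensitivity to see a band whose width is a fraction of order $\eps$ of the shadow radius. For realistic $\eps$ this is far beyond present instruments, so we claim no new observational bound. We have not evaluated $C$, $\eps_0$, or the smallness of $\lambda$ required in the examples. The tidal metric is prescribed, since the DS model comes with no unique field equations. The splitting condition can fail, for instance when a spherical difference between the two sides outweighs the anisotropy. Finally, rotation and wave effects are not included.

\end{document}
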